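\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large On searching an ordered file with unknown key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many entries of a sorted file must be read to find a key, if the $n$ keys were drawn from an unknown density? Willard (1985) showed that $O(\log\log n)$ probes suffice when the density is positive and has a bounded derivative. For rough densities, the known improvements on binary search use an index of about linear size. We determine the optimal number of probes, with its leading constant, when there is no index or an index of $n^\beta$ bits, $0\le\beta<1$. We show that: i) for every density, about $2(1-\beta)\log n/\log\log n$ probes suffice for all but a vanishing fraction of the keys; ii) every scheme needs this many probes on some fixed continuous density; iii) for densities bounded above and below, with a modulus of continuity $\omega$ weaker than H\"older, the optimal expected cost is the integral of $1/\log(\sqrt{s}/\omega(2^{-s}))$ over $\beta\log n\le s\le\log n$. A single variant of interpolation search attains all these bounds up to a factor $1+\epsilon$, without knowing $\omega$. In this scale of moduli, Willard's bound for unindexed files extends exactly to the H\"older classes. The upper bounds rest on a square function estimate, and the lower bounds on random distributions attached to the dyadic tree.
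\end{abstract}

\section{Introduction}

How many entries of a sorted file must be read to find a key, if the $n$ keys were drawn from an unknown distribution? Binary search reads about $\log n$ entries. The idea of using the numerical values of the keys to read fewer goes back to the interpolation search of Peterson (1957). For uniform keys it takes $O(\log\log n)$ probes on average (Yao and Yao (1976), Perl et al.\ (1978) and Gonnet et al.\ (1980)), and Yao and Yao (1976) proved that this is optimal. The question has returned in the database literature with the learned indexes of Kraska et al.\ (2018). Formally, let $X_{(1)}<\dots<X_{(n)}$ be the order statistics of $n$ independent draws from a non-atomic distribution $P$ on the real line, and let the target be
\begin{equation}\label{target}
Y=X_{(R)},
\end{equation}
where $R$ is uniform on $\{1,\dots,n\}$ and independent of the file. An algorithm is given $Y$, but not $P$, and we count the entries that it reads until it finds $Y$.

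Two kinds of positive results are known for unknown $P$: i) with no index, Willard (1985) obtained $O(\log\log n)$ probes for regular densities, which are bounded away from zero on an interval and have a bounded derivative; ii) with a data structure of about linear size, much rougher inputs can be handled (Mehlhorn and Tsakalidis (1993), Andersson and Mattsson (1993), Demaine et al.\ (2004) and Kaporis et al.\ (2006)). In particular, Zeighami and Shahabi (2023) obtained time $O(\log\log n)$ for densities bounded above and below, with an index of $O(n\log n)$ bits. Their result for constant space requires access to the distribution function. In the negative direction, Croquevielle et al.\ (2026) considered learned indexes that make one prediction and correct it by linear, exponential or binary search. With $n^\beta$ model pieces, $\beta<1$, these need time $\Omega(\log n)$ in the worst case, and also on average if the pieces are constant. This leaves open whether binary search can be beaten with neither smoothness nor a large index. Even for continuous densities bounded above and below, we know of no earlier $o(\log n)$ upper bound. For unrestricted algorithms we know of no lower bound beyond that of Yao and Yao (1976).

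We settle this question. The mere existence of a density lowers the cost to about $2\log n/\log\log n$ probes. The constant $2$ cannot be improved, and an index of $n^\beta$ bits saves exactly a factor $1-\beta$. We also compute the optimal cost on a scale of moduli of continuity that runs from boundedness to H\"older continuity, and we give one algorithm that adapts to the whole scale. The reason for the gain is as follows. Near almost every point, the changes in the slope of the distribution function from one dyadic scale to the next are square summable. Over $\log n$ scales most changes are therefore at most of order $(\log n)^{-1/2}$, so that one interpolation reveals about $\frac12\log\log n$ bits of $R$. For the lower bounds we draw $P$ from a prior under which every dyadic interval keeps some randomness that the rest of the file does not reveal.

Section \ref{main} describes the model and the algorithm and states the theorems. Section \ref{disc} comments on their scope. Section \ref{proofs} contains the proofs, apart from four technical lemmas which are collected in Section \ref{app}. We use these conventions:
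\begin{itemize}
\item logarithms are in base $2$, and $L=\log n$;
\item $F$ is the distribution function of $P$, and $f$ is its density when there is one;
\item $\PP_P$ and $\EE_P$, or $\PP_f$ and $\EE_f$, refer to a fixed key distribution, while $\PP$ and $\EE$ also average over a prior;
\item a cell of level $j$ is an interval $[k2^{-j},(k+1)2^{-j})\subseteq[0,1)$, and $J_j(x)$ is the cell of level $j$ that contains $x$;
\item $|A|$ is the Lebesgue measure of $A$, or its cardinality if $A$ is a set of integers, and $3J$ is the interval with the same centre as $J$ and three times its length;
\item $C$ is a positive constant that does not depend on $n$ and may differ between occurrences.
\end{itemize}

\section{Main results}\label{main}

Let $0\le\beta<1$. A \emph{$\beta$-scheme} consists, for each $n$, of an index and a search algorithm. The index is an arbitrary measurable function of the file with values in $\{0,1\}^{\lfloor n^\beta\rfloor}$. The algorithm receives $Y$ and the whole index. It then probes positions adaptively, a probe at $i$ returning $X_{(i)}$, until it has probed $R$. Its cost $T_n$ is the number of probes, and all other computation is free. The index and the algorithm may share a random seed. A scheme is \emph{unindexed} if it ignores the index.

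We first record what is impossible without assumptions on $P$.

\begin{theorem}\label{thm1}
For every unindexed scheme:
\begin{enumerate}
\item[i)] there is a non-atomic $P$ on $[0,1]$ such that $\limsup_n\EE_P(T_n)/\log n\ge1/960$;
\item[ii)] for every positive sequence $a_n\to0$ there is a density $f$ on $[0,1]$ such that
\[
\limsup_n\frac{\EE_f(T_n)}{a_n\log n}=\infty .
\]
\end{enumerate}
\end{theorem}

By part i), binary search has the optimal order over all non-atomic distributions. By part ii), a rate valid for all densities cannot be a rate for the expected cost. The densities in part ii) are hard, however, only on a small fraction of the keys. This leaves room for a bound in probability for all densities, and for a bound in expectation for densities that are bounded above and below.

\subsection{Search under an unknown density}\label{sub}

Call $\phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is concave and nondecreasing and $\phi(s)\le s/2$. Let $\mathcal F_\phi$ be the set of densities $f$ on $[0,1]$ for which there is a constant $M$ such that
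\begin{equation}\label{class}
M^{-1}\le f\le M,\qquad |f(x)-f(x')|\le M2^{-\phi(s)}\quad\text{whenever }|x-x'|\le2^{-s}.
\end{equation}
Thus the modulus of continuity is $\omega(2^{-s})=2^{-\phi(s)}$, and only large values of $s$ matter. For $\phi=0$ no continuity is required. For $\phi(s)=s/2$ the class already contains the regular densities of Willard (1985). Put
\begin{equation}\label{Lambda}
\psi(s)=\phi(s)+\tfrac12\log(s+4),\qquad \Lambda_n=\int_{\beta\log n}^{\log n}\frac{ds}{\psi(s)}.
\end{equation}
The function $\psi$ is increasing, concave and $1$-Lipschitz, with $\psi(0)=1$. In particular, $\psi(\theta s)\le\theta\psi(s)$ for $\theta\ge1$.

Our algorithm has one integer parameter $K\ge16$. To search for $y$ in $x_1<\dots<x_n$, it keeps a bracket $(a,b)$ of probed positions with $x_a<y<x_b$, and a counter $c$ which is initially $0$. It stops as soon as a probe returns $y$. While the width $w=b-a$ is at least $8$, it performs the following \emph{round}.
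\begin{enumerate}
\item Compute
\[
g=4\cdot2^{c/K^2},\quad \rho=2^{-g},\quad z=w\,\frac{\min(y-x_a,\,x_b-y)}{x_b-x_a},\quad d=\big\lceil\max\{(1+\rho)z,\ \rho^2w\}\big\rceil .
\]
\item Select the endpoint whose key is closer to $y$. Probe the position inside the bracket at distance $d$ from that endpoint, and update the bracket.
\item If the selected endpoint is still an endpoint, the round is a \emph{success}: replace $c$ by $c+1$. Otherwise it is a \emph{failure}: probe the middle of the bracket, update the bracket, and replace $c$ by $\max(c-K,0)$.
\end{enumerate}
When $w<8$ the remaining positions are scanned. Safeguarding interpolation by bisection is an idea of Santoro and Sidney (1985), and Oliveira and Takahashi (2021) also shift the interpolated position towards the middle. Here the shift is proportional to $z$, and its size is learned during the search.

If $\beta=0$ there is no index, and the first bracket is obtained by probing positions $1$ and $n$. If $\beta>0$, let $\eta=L^3n^{-\beta}$. The index stores the number of keys below each multiple of $\eta$ in $[-L-1,L+1]$, which takes $O(n^\beta/L)$ bits. When $|Y|\le L$, the search starts by probing the first and the last key of the grid interval that contains $Y$. When $|Y|>L$, or $n$ is too small for the index to fit, it starts from $1$ and $n$.

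\begin{theorem}\label{thm2}
Let $0\le\beta<1$ and $\epsilon>0$. There is $K$, depending only on $\epsilon$, for which the scheme above never makes more than $5\log n+8$ probes and has the following properties:
\begin{enumerate}
\item[i)] for every density $f$ on $\mathbb R$,
\[
\lim_n\PP_f\Big(T_n>(2+\epsilon)(1-\beta)\frac{\log n}{\log\log n}\Big)=0;
\]
\item[ii)] for every admissible $\phi$ and every $f\in\mathcal F_\phi$,
\[
\EE_f(T_n)\le(1+\epsilon)\Lambda_n+O(\log\log n).
\]
\end{enumerate}
\end{theorem}

Part i) needs no condition on smoothness, boundedness or tails. In part ii) the scheme knows neither $\phi$ nor $M$. The next theorem shows that a scheme designed for a given $\phi$ cannot do better, whatever it stores in its index.

\begin{theorem}\label{thm3}
Let $0\le\beta<1$, and let $\phi$ be admissible with $\phi(s)=o(s)$. For every $\beta$-scheme there is a continuous density $f\in\mathcal F_\phi$, with $1/2\le f\le3/2$, such that for every $\epsilon>0$
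\[
\lim_n\PP_f\big(T_n<(1-\epsilon)\Lambda_n\big)=0 .
\]
\end{theorem}

The density in Theorem \ref{thm3} does not depend on $n$, and the limit is taken along all $n$. For $\phi=0$ we have $\Lambda_n\sim2(1-\beta)\log n/\log\log n$, so the constant in Theorem \ref{thm2} i) is optimal. More generally, the two theorems identify $\Lambda_n$ as the optimal expected cost on $\mathcal F_\phi$ whenever $\Lambda_n/\log\log n\to\infty$. Here are three cases.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|l}
\text{modulus }\omega(h)&\text{optimal number of probes}\\ \hline
1&2(1-\beta)\,\dfrac{\log n}{\log\log n}\\
(\log(1/h))^{-\alpha},\ \ \alpha>0&\dfrac{2(1-\beta)}{1+2\alpha}\,\dfrac{\log n}{\log\log n}\\
2^{-(\log(1/h))^\alpha},\ \ 0<\alpha<1&\dfrac{1-\beta^{1-\alpha}}{1-\alpha}\,(\log n)^{1-\alpha}
\end{array}
\]

The theorems also show how far Willard's assumption can be relaxed. Take $\beta=0$. By concavity $\phi(s)/s$ has a limit. If the limit is positive then $\Lambda_n=O(\log\log n)$, and if it is zero then $\Lambda_n/\log\log n\to\infty$. Hence an unindexed scheme with expected cost $O(\log\log n)$ at every $f\in\mathcal F_\phi$ exists if and only if $\omega(h)\le h^\alpha$ for some $\alpha>0$.

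\section{Discussion}\label{disc}

We have found the cost of searching an ordered file whose key density is unknown and rough. By \eqref{Lambda}, a probe made after $s$ bits of the position are known yields about $\phi(s)+\frac12\log s$ further bits. The first term comes from the smoothness of the density, and the second from its existence alone. An index of $n^\beta$ bits supplies the first $\beta\log n$ bits of the position and, to first order, nothing else. Theorem \ref{thm2} also shows that the logarithmic average-case bound of Croquevielle et al.\ (2026) depends on their restriction on the local search.

The results are asymptotic, and we make no claim about speed on files of practical size. They concern real keys, a uniformly chosen stored target, and the number of probes. Three questions remain. First, we do not determine the leading constant when $\Lambda_n=O(\log\log n)$, where sampling noise matters at least as much as the roughness of $f$. Second, our bounds do not cover indexes of $n^{1-o(1)}$ bits. Third, the constant in Theorem \ref{thm1} i) has not been optimized.

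\section{Proofs}\label{proofs}

Both lower bounds use a counting lemma and a conditional independence property, so we begin with these. Suppose that the keys lie in $[0,1)$. Let $B_j$ be the set of positions whose keys lie in $J_j(Y)$. These sets decrease with $j$ and contain $R$. Let $i_j$ be the first position in $B_j$ that the search probes.

\begin{lemma}\label{count}
Let $\mathcal J$ be a finite set of levels, and let $(g_j)_{j\in\mathcal J}$ be nondecreasing positive integers. Then
\[
T_n\ge\sum_{j\in\mathcal J}g_j^{-1}\,\one(i_j\notin B_{j+g_j}).
\]
\end{lemma}

\begin{proof}
Fix a probed position $i$, and consider the levels $j\in\mathcal J$ with $i_j=i$ and $i\notin B_{j+g_j}$. Let $j_*$ be the smallest of them. Each of them satisfies $i\in B_j$, and hence $j<j_*+g_{j_*}$. So there are at most $g_{j_*}$ such levels, and together they contribute at most $1$ to the sum.
\end{proof}

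Each of our priors is generated by independent variables $\xi_J$, one for each cell $J$. Write $\Xi_J=(\xi_{J'})_{J'\subseteq J}$. In both priors, the masses of the cells of level $j$ depend only on the variables of levels less than $j$. The restriction of $P$ to such a cell $J$ depends only on those variables and on $\Xi_J$.

Let $N_J$ be the number of keys in $J$. Let $\mathcal G_j$ be generated by the seed, the variables of levels less than $j$, and the counts $N_J$ of level $j$. The \emph{content} of $J$ consists of $\Xi_J$ and the set of keys in $J$. Given $\mathcal G_j$, the contents of the cells of level $j$ are independent, and it is known which positions belong to which cell. If $Y\in J$, the probes that precede $i_j$ read only the contents of other cells. This gives the following property.
\begin{itemize}
\item[(D)] Run the algorithm with a fixed string in place of the index. Condition on $\mathcal G_j$, on $Y\in J$, and on the contents of all other cells of level $j$. Then $\Xi_J$ has its prior law. Given $\Xi_J$, the keys in $J$ are $N_J$ independent draws from $P(\cdot\mid J)$, and $Y$ is a uniformly chosen one of them. If the algorithm probes $B_j$ at all, its first probe there reads the $\iota(Y)$-th smallest key of $J$, for a fixed function $\iota:J\to\{1,\dots,N_J\}$.
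\end{itemize}
Let $F_J$ be the distribution function of $P(\cdot\mid J)$. We use the Dvoretzky--Kiefer--Wolfowitz inequality (Massart (1990)) in the following form. In the setting of (D), except with probability $2\exp(-2N_J\delta^2)$,
\begin{equation}\label{dkw}
\big|F_J(\text{$i$-th smallest key of }J)-i/N_J\big|\le\delta\qquad\text{for all }i\le N_J.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

We use a prior of the type introduced by Dubins and Freedman (1967); Graf et al.\ (1989) used such priors to study zero finding. We pass from the prior to a fixed distribution by the reverse Fatou lemma, as in Antos and Lugosi (1998) and Ayed et al.\ (2018).

For $k\ge1$, let $E_k=[2^{-k},2^{1-k})$ and $m_k\in\mathbb N\cup\{\infty\}$. Each cell $J$ passes a fraction $\xi_J$ of its mass to its left half. If $J\subseteq E_k$ and the level of $J$ is less than $m_k$, let $\xi_J$ be uniform on $[1/3,2/3]$. For all other cells let $\xi_J=1/2$. Then $P$ is non-atomic and $P(E_k)=2^{-k}$. If every $m_k$ is finite, then $P$ has a density.

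We claim that, for $n$ larger than an absolute constant,
\begin{equation}\label{claim1}
\EE\big(\min(T_n,L)\mid Y\in E_k\big)\ge L/480\qquad\text{if }k\le L/4\text{ and }m_k\ge L.
\end{equation}
Fix a level $j\in[L/4,L/2]$ and a cell $J\subseteq E_k$ of that level, and condition as in (D). For a subcell $J'$, the ratio $P(J')/P(J)$ is a product of independent factors of mean $1/2$. Hence $Y$ is uniform on $J$. Given $Y$, the variables in $\Xi_J$ remain independent, and the density of $\xi_J$ is multiplied by $2\xi_J$ or by $2(1-\xi_J)$. The posterior density of $\xi_J$ is therefore at most $4$.

Suppose that $Y$ lies in the second quarter of $J$, which has probability $1/4$. Then $F_J(Y)=\xi_JV$, where $V\in[1/3,1]$ depends only on $Y$ and the other variables. Put $\delta=(2/3)^{12}$. If $i_j\in B_{j+12}$ and \eqref{dkw} holds, then
\[
|\iota(Y)/N_J-\xi_JV|\le2\delta .
\]
This confines $\xi_J$ to an interval of length at most $12\delta$, whose posterior probability is at most $48\delta<0.38$. So the conditional probability that $i_j\notin B_{j+12}$ is at least $0.62/4-2\exp(-2N_J\delta^2)$.

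Every cell of level $j$ has mass at least $3^{-L/2}\ge n^{-4/5}$. Thus the number of keys in $J_j(Y)$ tends to infinity in probability, uniformly in $P$, $Y$ and $j$. It follows that $\PP(i_j\notin B_{j+12}\mid Y\in E_k)\ge1/8$ for large $n$. There are at least $L/5$ such levels $j$. Lemma \ref{count} with $g_j=12$ now gives \eqref{claim1}, since the sum in that lemma is at most $L$.

Let $\mu_{n,k}(P)=\EE_P(\min(T_n/L,1)\mid Y\in E_k)$, which lies in $[0,1]$. Since $P(E_k)$ is not random, \eqref{claim1} says that its prior mean is at least $1/480$. Moreover, $\EE_P(T_n)\ge2^{-k}L\,\mu_{n,k}(P)$.

For i), take every $m_k=\infty$. The reverse Fatou lemma gives a $P$ with $\limsup_n\mu_{n,1}(P)\ge1/480$. For ii), choose $n_k\uparrow\infty$ with $\log n_k\ge4k$ and $a_{n_k}\le4^{-k}$, and take $m_k=\lceil\log n_k\rceil$. The same lemma gives a $P$ with a density and with $\limsup_k\mu_{n_k,k}(P)\ge1/480$. Then $\EE_P(T_{n_k})/(a_{n_k}\log n_k)\ge2^k\mu_{n_k,k}(P)$ is unbounded. \qed

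\subsection{Proof of Theorem \ref{thm2}}

Since $\rho\le1/16$ and $z\le w/2$, we have $1\le d\le3w/4$ for $w\ge8$. So every round uses at most two probes and multiplies the width by at most $3/4$. This gives $T_n\le5L+8$.

We treat i) and ii) together, taking $\phi=0$ in case i). Constants $C$ may depend on $K$, $M$ and $\beta$, while $C_0$ denotes absolute constants. We take $n$ large throughout. The \emph{depth} of a bracket of width $w$ is $s=\log(n/w)$. It grows by at least $\log(4/3)$ in each round. For $0\le s\le L$ let
\[
\gamma(s)=\max\Big\{K,\ \min\Big\{\Big(1-\frac1K\Big)\psi(s),\ \frac sK,\ \frac{L-s}K\Big\}\Big\}.
\]
The inner minimum is concave, vanishes at $0$ and $L$, and is at most $\min(s,L-s)/K$. Hence $\gamma$ is unimodal and $(1/K)$-Lipschitz. Lemma \ref{global} gives
\begin{equation}\label{det}
T_n\le\Big(1+\frac{C_0}K\Big)\int_{s_0}^L\frac{ds}{\gamma(s)}+C(I+\log L),
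\end{equation}
where $s_0$ is the initial depth and $I$ is the number of irregular rounds, as defined in Section \ref{app}. It remains to bound $s_0$ and $I$.

Write $U_i=F(X_{(i)})$ and $D(y,h)=(F(y+h)-F(y))/h$. Let $\Delta_j(y)$ be the oscillation of $D(y,h)$ over $2^{-j-1}\le|h|\le2^{-j}$. For a constant $M\ge1$, let $\Omega_n$ be the event on which the conclusion of Lemma \ref{spacing} holds and
\begin{equation}\label{good}
\min(R-1,n-R)\ge n/L,\qquad|Y|\le L,\qquad M^{-1}\le D(Y,h)\le M\ \text{ for }0<|h|\le1/L.
\end{equation}

We work on $\Omega_n$. If $\beta>0$, the first bracket satisfies $U_b-U_a\le M\eta$. Hence $b-a\le\max(L^4,2Mn\eta)\le n^{1-\beta}L^4$. So $s_0\ge\beta L-4\log L$, and this is also true for $\beta=0$. Since $\psi\ge1$,
\begin{equation}\label{integral}
\int_{s_0}^L\frac{ds}{\gamma(s)}\le\frac{\Lambda_n+4\log L}{1-1/K}+2\int_0^L\min\Big(\frac1K,\frac Ks\Big)ds\le\frac{\Lambda_n}{1-1/K}+C\log L.
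\end{equation}

All but $C\log L$ rounds have a depth $s$ in $[\beta L+2\log L,\,L-8\log L]$. Consider such a round, and put $\tau=2^{-\gamma(s)}$. Then $L^8\le w\le n/L^2$ and $w^{-1/16}\le\tau\le1/16$, so that $\tau^3w\ge w^{1/2}\ge L^4$. Let $\tau^3w\le|i-R|\le w$ and $h_i=X_{(i)}-Y$. By Lemma \ref{spacing},
\[
\Big|\frac{n(U_i-U_R)}{i-R}-1\Big|\le w^{-1/8}\le\tau^2 .
\]
In particular $|U_i-U_R|\le2/L^2<1/(ML)$, and \eqref{good} forces $|h_i|<1/L$. Therefore
\[
\frac{h_i}{i-R}=\frac1{D(Y,h_i)}\,\frac{U_i-U_R}{i-R},\qquad\frac{\tau^32^{-s}}{2M}\le|h_i|\le2M2^{-s}.
\]
Let $W(s)$ be the set of integers in $[s-\log M-2,\ s+3\gamma(s)+\log M+2]$. The ranges of $h$ that define consecutive $\Delta_j$ overlap. Hence the numbers $D(Y,h_i)$ differ by at most $\sum_{j\in W(s)}\Delta_j(Y)$. If this sum is at most $\tau/(2M)$, the slopes $h_i/(i-R)$ agree within a factor
\[
(1+\tau/2)\,\frac{1+\tau^2}{1-\tau^2}\le1+\tau,
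\]
and the round is regular. By the Cauchy--Schwarz inequality, an irregular round must satisfy
\begin{equation}\label{irr}
1\le4M^2\,|W(s)|\,2^{2\gamma(s)}\sum_{j\in W(s)}\Delta_j(Y)^2 .
\end{equation}

If $j\in W(s)$, then $\beta L+\log L\le j\le L$ and $s\le j+C$. Thus $\gamma(s)\le(1-1/K)\psi(j)+C$. It follows that $|W(s)|\le C\psi(j)$ and $|s-j|\le C\psi(j)$, so that $j$ belongs to $W(s)$ for at most $C\psi(j)$ rounds. Summing \eqref{irr} over the irregular rounds gives $I\le C\log L+CZ_n(Y)$, where
\[
Z_n(y)=\sum_{\beta L+\log L\le j\le L}\psi(j)^2\,2^{2(1-1/K)\psi(j)}\Delta_j(y)^2 .
\]
Together with \eqref{det} and \eqref{integral}, this shows that on $\Omega_n$
\begin{equation}\label{master}
T_n\le(1+C_0/K)\Lambda_n+C\log L+CZ_n(Y).
\end{equation}
We choose $K$ so that $C_0/K\le\epsilon/4$.

In case i) we have $Z_n(y)\le CL^{1-1/K}(\log L)^2\sum_j\Delta_j(y)^2$. By Lemma \ref{square} the series converges for almost every $y$, so $Z_n(y)=o(L/\log L)$ almost everywhere. The law of $Y$ is $P$ for every $n$, and therefore $Z_n(Y)\log L/L\to0$ in probability. By Lebesgue's differentiation theorem,
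\[
\liminf_n\PP_f(\Omega_n)\ge P(M^{-1}<f<M),
\]
and the right side tends to $1$ as $M\to\infty$. Since $\Lambda_n\sim2(1-\beta)L/\log L$, part i) follows from \eqref{master}.

In case ii), take $M$ from \eqref{class} and add to $\Omega_n$ the condition $Y\in[1/L,1-1/L]$. This condition implies the last two conditions in \eqref{good}. So $\PP_f(\Omega_n^c)\le C/L$, and $\Omega_n^c$ contributes $O(1)$ to $\EE_f(T_n)$.

Let $m\ge\log L$ be an integer, and let $J$ be a cell of level $m$ with centre $x_J$. For $j\ge m$ and $y\in J\cap[1/L,1-1/L]$, the value of $\Delta_j(y)$ does not change if $f$ is replaced by $(f-f(x_J))\one_{3J\cap[0,1]}$. This function is bounded by $2M2^{-\phi(m)}$. We apply the $L^2$ bound of Lemma \ref{square} to it and sum over $J$, which yields
\begin{equation}\label{local}
\int_{1/L}^{1-1/L}\sum_{j\ge m}\Delta_j(y)^2f(y)\,dy\le C2^{-2\phi(m)}.
\end{equation}
Put $m_0=\lceil\beta L+\log L\rceil$ and $m_{t+1}=\lfloor(1+\frac1{2K})m_t\rfloor+1$. For $m_t\le j<m_{t+1}$ we have $\psi(j)\le(1+\frac1{2K})\psi(m_t)$. By \eqref{local}, these $j$ contribute to $\EE_f(Z_n(Y)\one_{\Omega_n})$ at most
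\[
C\psi(m_t)^2\,2^{(2-1/K)\psi(m_t)-2\phi(m_t)}=C(m_t+4)\,\psi(m_t)^2\,2^{-\psi(m_t)/K}=o\big(m_t/\psi(m_t)\big),
\]
uniformly in $t$ as $n\to\infty$. Finally,
\[
\sum_{t:\,m_t\le L}\frac{m_t}{\psi(m_t)}\le4K\int_{\beta L}^{2L}\frac{ds}{\psi(s)}\le C\Lambda_n .
\]
Hence $\EE_f(Z_n(Y)\one_{\Omega_n})=o(\Lambda_n)$, and part ii) follows from \eqref{master}. \qed

\subsection{Proof of Theorem \ref{thm3}}

We construct a prior, bound the chance of an unusually accurate probe in one cell, and then show that no index can make such probes frequent.

\medskip\noindent\emph{The prior.} It is an additive version of the random densities of Kraft (1964), with a stopping rule that enforces the modulus of continuity. For $r\ge100$ let $k_r=\lceil2^{\sqrt r}\rceil$, which is strictly increasing. For $k_r\le j<k_{r+1}$ put
\[
\delta_r=r^{-2}2^{-\phi(k_{r+1})},\qquad\sigma_j=r^{-3}2^{-\psi(k_{r+1})}=\frac{\delta_r}{r\sqrt{k_{r+1}+4}},\qquad g_j=\lceil\log(r/\sigma_j)\rceil .
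\]
The integers $g_j$ are nondecreasing. Since $k_{r+1}/k_r\to1$ and $r\le(\log j)^2$, we have $g_j\sim\psi(j)$.

Let the $\xi_J$ be uniform on $[-1,1]$, and let $f_j=1$ for $j\le k_{100}$. For $k_r\le j<k_{r+1}$, call a cell $J$ of level $j$ \emph{active} if $\sup_J|f_j-f_{k_r}|\le\delta_r$, and set
\[
f_{j+1}(x)=f_j(x)+\sigma_j\xi_J\sin(2\pi2^jx)\,\one(J\text{ is active}),\qquad x\in J.
\]
Each increment is continuous and integrates to zero on every cell of level $j$. By induction, $|f_j-f_{k_r}|\le2\delta_r$ for $k_r\le j\le k_{r+1}$. Hence $f_j$ converges uniformly to a continuous density $f$ with $|f-1|\le2\sum_r\delta_r\le1/2$.

For every integer $m\ge0$ we have $\|f-f_m\|_\infty\le4\sum_{r:\,k_{r+1}>m}\delta_r\le2^{-\phi(m)}$. Moreover, $\sigma_j\le2^{-\phi(j)}$ and $\phi$ is $\frac12$-Lipschitz. So if $|x-x'|\le2^{-m}$, then
\[
|f_m(x)-f_m(x')|\le2\pi\sum_{j<m}2^{-\phi(j)+j-m}\le C2^{-\phi(m)}.
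\]
Thus every realization of $f$ belongs to $\mathcal F_\phi$.

Let $A_j$ be the union of the inactive cells of level at least $j$. We claim that
\begin{equation}\label{frozen}
|A_j|\to0\quad\text{almost surely}.
\end{equation}
Fix $x$, and suppose that $j$ is the first level in $[k_r,k_{r+1})$ at which $J_j(x)$ is inactive. The oscillation of $f_j-f_{k_r}$ on $J_j(x)$ is at most $2\pi\sigma_{k_r}\le\delta_r/2$. Hence
\[
\Big|\sum_{k_r\le l<j}\sigma_l\,\xi_{J_l(x)}\sin(2\pi2^lx)\Big|>\delta_r/2 .
\]
By Kolmogorov's inequality, such a $j$ exists with probability at most $4k_{r+1}\sigma_{k_r}^2/\delta_r^2\le4/r^2$. Summing over $r$ and integrating over $x$ gives $\EE|A_j|\to0$. Since the sets $A_j$ decrease, \eqref{frozen} follows.

For $y\notin A_j$ we have $F(y)=\widetilde F_j(y)$, where
\begin{equation}\label{tilde}
\widetilde F_j(y)=\int_0^yf_j(x)\,dx+\frac1\pi\sum_{l\ge j}\sigma_l2^{-l}\xi_{J_l(y)}\sin^2(\pi2^ly).
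\end{equation}

\medskip\noindent\emph{One cell.} Let
\[
\mathcal J_n=\{j:\ j\ge\beta L+3\log L,\ \ j+2g_j\le L-2\log L\}.
\]
Fix $j\in\mathcal J_n$, with $k_r\le j<k_{r+1}$. Let $\mathcal C_j\in\mathcal G_j$ be the event that $n2^{-j}/4\le N_J\le3n2^{-j}$ for all cells $J$ of level $j$. Since $n2^{-j}\ge L^24^{g_j}$, Chernoff's bound gives $\PP(\mathcal C_j^c)\le2n\exp(-L^2/16)$.

Fix a string $\zeta$ of $\lfloor n^\beta\rfloor$ bits, and run the algorithm with $\zeta$ in place of the index. Call a position \emph{lucky} if its key lies outside $A_j$ and if, in the search for that key, $i_j$ is among the first $L$ probes and belongs to $B_{j+g_j}$.

Condition as in (D), on the event $\mathcal C_j$. The density of $P(\cdot\mid J)$ is at most $3\cdot2^j$. If $R$ is lucky and \eqref{dkw} holds with $\delta=2^{-g_j}$, then $|F_J(Y)-\iota(Y)/N_J|\le4\cdot2^{-g_j}$. Multiplying by $P(J)\le\frac32\,2^{-j}$ gives
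\begin{equation}\label{guess}
|\widetilde F_j(Y)-u(Y)|\le6\cdot2^{-j-g_j},
\end{equation}
where $u(y)=F(\inf J)+P(J)\iota(y)/N_J$ does not depend on $\Xi_J$. For a fixed $y\in J$, the term $l=j$ in \eqref{tilde} is uniformly distributed and independent of the others. So \eqref{guess} holds at $y$ with probability at most
\[
\frac{6\pi\,2^{-g_j}}{\sigma_j\sin^2(\pi2^jy)}\le\frac{6\pi}{r\sin^2(\pi2^jy)}.
\]
Given $\Xi_J$, the target has density at most $3\cdot2^j$ on $J$. By Fubini's theorem, the conditional probability that $R$ is lucky is therefore at most
\begin{equation}\label{onecell}
3\int_0^1\min\Big(1,\frac{6\pi}{r\sin^2\pi x}\Big)dx+2\exp(-L^2/2).
\end{equation}
This tends to $0$ uniformly over $j\in\mathcal J_n$.

\medskip\noindent\emph{All indexes at once.} We bound a high moment by running many searches, and then take a union bound over $\zeta$. This way of handling advice is known in complexity theory and cryptography; see Impagliazzo and Kabanets (2010) and Chung et al.\ (2020).

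Let $q_{j,\zeta}$ be the fraction of lucky positions, and let $m=\lceil n^\beta+2L\rceil$. Then $\EE(q_{j,\zeta}^m\mid\mathcal G_j)$ is the conditional probability that $m$ independent uniform positions are all lucky. We examine these positions one at a time. To examine a position, we uncover the content of its cell of level $j$, and then the contents of the cells met by the first $L$ probes of its search. This decides whether it is lucky, and it uncovers at most $L+1$ cells. The choice of the next cell to uncover never depends on covered contents. So at every stage the covered contents are still independent, with their original laws given $\mathcal G_j$.

On $\mathcal C_j$, a new position falls in an already uncovered cell with probability at most $3m(L+1)2^{-j}\le C/L$. If it falls in a covered cell, then (D) and \eqref{onecell} apply. Hence there is a sequence $p_n\to0$, not depending on $j$ or $\zeta$, such that $\EE(q_{j,\zeta}^m\one_{\mathcal C_j})\le p_n^m$.

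Let $\mathcal B_n$ be the event that $q_{j,\zeta}>2p_n$ for some $j\in\mathcal J_n$ and some $\zeta$. By Markov's inequality,
\[
\PP(\mathcal B_n)\le L\big(2^{n^\beta-m}+2n\exp(-L^2/16)\big)\le CL/n^2 .
\]
This is summable, so $\PP(\mathcal B_n\mid\xi)\to0$ for almost every realization $\xi$ of the variables $\xi_J$. Fix a realization for which this and \eqref{frozen} both hold, and let $f$ be its density.

\medskip\noindent\emph{Conclusion.} The true index is one of the strings $\zeta$, and $R$ is independent of the file and the seed. Therefore
\[
\max_{j\in\mathcal J_n}\PP_f(T_n\le L,\ i_j\in B_{j+g_j})\le\PP(\mathcal B_n\mid\xi)+2p_n+\tfrac32\max_{j\in\mathcal J_n}|A_j|\longrightarrow0 .
\]
Put $\Sigma_n=\sum_{j\in\mathcal J_n}1/g_j$, which is at most $L$. If $T_n<(1-\epsilon)\Sigma_n$, Lemma \ref{count} gives
\[
\sum_{j\in\mathcal J_n}g_j^{-1}\,\one(T_n\le L,\ i_j\in B_{j+g_j})\ge\epsilon\Sigma_n .
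\]
By Markov's inequality, $\PP_f(T_n<(1-\epsilon)\Sigma_n)\to0$ for every $\epsilon>0$.

It remains to check that $\Sigma_n\ge(1-o(1))\Lambda_n$. We have $g_j\sim\psi(j)$, and for large $n$ the set $\mathcal J_n$ contains all integers between $\beta L+3\log L$ and $L-7\psi(L)$. Since $\psi(L)=o(L)$, we have $\Lambda_n\ge(1-\beta)L/\psi(L)\to\infty$. The part of the integral \eqref{Lambda} above $L-7\psi(L)$ is at most $7\psi(L)/\psi(L/2)\le14$. The part below $\beta L+3\log L$ is $O(1)$ if $\beta>0$. If $\beta=0$ it is $o(\log L)$, while $\Lambda_n\ge\int_0^Lds/(s+1)$. Both parts are thus $o(\Lambda_n)$. \qed

\section{Appendix}\label{app}

The first two lemmas concern the algorithm of Section \ref{sub} on an arbitrary file $x_1<\dots<x_n$ with target $y=x_R$. For $0<\tau\le1/16$, call a width $w$ \emph{$\tau$-regular} if $\tau^{-3}\le w\le\min(R-1,n-R)$ and there is $v>0$ such that
\[
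v\le\frac{x_i-y}{i-R}\le(1+\tau)v\qquad\text{whenever }\tau^3w\le|i-R|\le w .
\]
A $\tau$-regular width is also $\tau'$-regular for $\tau\le\tau'\le1/16$. The word ``round'' below excludes the round in which $y$ is found.

\begin{lemma}\label{round}
Consider a round with bracket $(a,b)$, $\tau$-regular width $w$ and parameter $\rho\le\tau$.
\begin{enumerate}
\item[i)] If $\rho=\tau$, the round is a success.
\item[ii)] If the round is a success and the new width $d$ exceeds $2\tau^2w$, then $d\le2\min(R-a,b-R)$, and $R$ is within $3\tau d$ of an endpoint of the new bracket.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may suppose that $a$ is selected, so that $y-x_a\le x_b-y$. Put $e=R-a$ and $e'=b-R$. The round can fail only if $d<e$.

Compare with the positions $R\pm\lceil\tau^3w\rceil$. Every position at distance less than $\tau^3w$ from $R$ has its key within $3\tau^3wv$ of $y$. On the other hand, an endpoint at distance at least $w/2$ from $R$ has its key at least $wv/2$ away from $y$. Hence $e'\ge\tau^3w$.

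If $e<\tau^3w$, the same bounds give $z\le6\tau^3w$. Then $d\le\lceil\tau^2w\rceil\le2\tau^2w$, so ii) is vacuous. If moreover $\rho=\tau$, then $d\ge\tau^2w>e$.

If $e\ge\tau^3w$, regularity applies to both endpoints. It gives $e\le(1+\tau)e'$ and
\[
e/(1+\tau)\le z\le(1+\tau)e .
\]
The left inequality proves i). In the setting of ii) we have $d=\lceil(1+\rho)z\rceil\le(1+\tau)^2e+1$, together with $e\le d$ and $1\le\tau^3w\le\tau d/2$. Hence $d-e\le(2\tau+\tau^2+\tau/2)d\le3\tau d$. Finally,
\[
d\le\frac{e}{1-3\tau}\le\frac{1+\tau}{1-3\tau}\min(e,e')\le2\min(e,e').\qedhere
\]
\end{proof}

\begin{lemma}\label{global}
Let $\gamma:[0,L]\to[K,L]$ be unimodal and $(1/K)$-Lipschitz. Call a round of depth $s$ regular if its width is $2^{-\gamma(s)}$-regular. Let $I$ be the number of irregular rounds, and let $s_0$ be the initial depth. Then the number of probes is at most
\[
(1+C_0/K)\,\Gamma+C(I+\log L),\qquad\Gamma=\int_{s_0}^L\frac{ds}{\gamma(s)},
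\]
where $C_0$ is absolute and $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let there be $m$ rounds, of which $m_F$ are failures. The number of probes is at most $m+m_F+8$. By Lemma \ref{round} i), a regular round can fail only if $g>\gamma(s)$. A failure with $c<K$ has $g\le8<K$, and is therefore irregular. Every other failure lowers $c$ by $K$, while a success raises it by $1$. Hence
\begin{equation}\label{fail}
m_F\le m/K+I .
\end{equation}

Let $\ell(s)=K^2\log(\gamma(s)/4)-K$ and $\Psi=\max(\ell(s)-c,0)$. Call a success \emph{slow} if it starts with $\Psi\ge1$. We update $\Psi$ in two steps, first changing $c$ and then $s$. In the first step no success increases $\Psi$, and a slow success lowers it by $1$. A regular failure has $c-K>\ell(s)$ and leaves $\Psi$ at $0$. An irregular failure raises $\Psi$ by at most $K$. Since $\gamma$ is unimodal, the initial value of $\Psi$ and all its increases in the second step add up to at most $2K^2\log L$. So the number of slow successes satisfies
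\begin{equation}\label{slow}
m_S\le KI+2K^2\log L .
\end{equation}

Call a round \emph{good} if it is a regular success and is not slow. A good round has $g\ge2^{-1/K-1/K^2}\gamma(s)\ge(1-1/K)\gamma(s)$. So Lemma \ref{round} ii) applies to it with $\tau=2^{-(1-1/K)\gamma(s)}$.

Define the \emph{progress} of a round from depth $s$ to depth $s'$ as $\int_s^{s'}dt/\gamma(t)$. The total progress is at most $\Gamma$. By the Lipschitz condition, a round with $s'-s\ge\theta\gamma(s)$, where $0\le\theta\le2$, has progress at least $\theta(1-2/K)$. Call a round \emph{long} if $s'-s\ge(2-3/K)\gamma(s)$. Its progress is then at least $2(1-8/K)$. Since $\gamma\ge K$, a good round with $d\le2\tau^2w$ is long.

Consider two consecutive good rounds, from $s$ to $s'$ and from $s'$ to $s''$, and suppose that neither is long. Then $\gamma(s')\le(1+2/K)\gamma(s)$. Let $\tau$ and $d$ refer to the first round. By Lemma \ref{round} ii), that round leaves $R$ within $3\tau d$ of an endpoint. By the same lemma, the second round ends with width at most $6\tau d$. Therefore
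\[
s''-s'\ge(1-1/K)\gamma(s)-3\ge(1-4/K)\gamma(s)\ge(1-6/K)\gamma(s'),
\]
and the second round has progress at least $1-8/K$.

Charge each pair of consecutive good rounds to its first round if that round is long, and to its second round otherwise. Every charged round has progress at least $1-8/K$, and only long rounds are charged twice. So there are at most $\Gamma/(1-8/K)$ such pairs. Every other pair of consecutive rounds contains a round that is not good. Thus
\[
m\le1+\frac\Gamma{1-8/K}+2(m_F+m_S+I).
\]
The lemma follows from this inequality, \eqref{fail}, \eqref{slow} and $K\ge16$.
\end{proof}

The next lemma is a square function estimate of Marcinkiewicz type. Estimates of this kind, and the method of proof, are classical; see Stein (1970) and Jones et al.\ (1998). We include a proof of the form that we need.

\begin{lemma}\label{square}
For a locally integrable function $u$ and $j\ge0$, let $\Delta_ju(y)$ be the oscillation of $h^{-1}\int_y^{y+h}u$ over $h\in H_j=\{h:2^{-j-1}\le|h|\le2^{-j}\}$. Put $Su=(\sum_j(\Delta_ju)^2)^{1/2}$. Then $\|Su\|_2\le C\|u\|_2$, with $C$ absolute. Moreover, $Sf<\infty$ almost everywhere for every density $f$.
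\end{lemma}

\begin{proof}
Write the Haar expansion of $u\in L^2(\mathbb R)$ as $u=\sum_{k\in\mathbb Z}u_k$, where $u_k=\sum_{|Q|=2^{-k}}c_Q\chi_Q$. Here $Q$ runs over dyadic intervals, and $\chi_Q$ equals $1$ and $-1$ on the two halves of $Q$. Thus $\|u_k\|_2^2=2^{-k}\sum c_Q^2$. For fixed $j$ and $y$, the map $u\mapsto\Delta_ju(y)$ is a continuous seminorm on $L^2$. Hence $\Delta_ju\le\sum_k\Delta_ju_k$.

Let $k\le j$. Then $\Delta_j\chi_Q(y)\le2$, and it vanishes unless $y$ is within $2^{-j}$ of one of the three jumps of $\chi_Q$. At most four intervals $Q$ contribute at any $y$. So
\[
\|\Delta_ju_k\|_2^2\le C2^{-j}\sum c_Q^2=C2^{k-j}\|u_k\|_2^2 .
\]
Let $k>j$. The primitive $\int_0^xu_k$ is bounded by $2^{-k}|c_Q|$ on $Q$. So $\Delta_ju_k(y)\le C2^{j-k}\max|c_Q|$, where the maximum is over the $Q$ within distance $2^{-j}$ of $y$. Bounding the squared maximum by a sum and integrating, we get
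\[
\|\Delta_ju_k\|_2^2\le C2^{2(j-k)}2^{-j}\sum c_Q^2=C2^{j-k}\|u_k\|_2^2 .
\]
Thus $\|\Delta_ju\|_2\le C\sum_k2^{-|j-k|/2}\|u_k\|_2$. Young's inequality for sequences gives the $L^2$ bound.

Now let $f$ be a density and $t>0$. By the Calder\'on--Zygmund decomposition there are disjoint dyadic intervals $Q$, of total length at most $1/t$, such that $\int_Qf\le2t|Q|$ for each of them and $f\le t$ almost everywhere outside them. Let $u$ equal the average of $f$ on each $Q$, and $f$ elsewhere. Then $u\in L^2$, so $Su<\infty$ almost everywhere.

The primitive $\int_{-\infty}^x(f-u)$ vanishes outside the intervals $Q$ and is bounded by $2t|Q|$ on $Q$. If $y\notin\bigcup3Q$, each $Q$ meets at most three of the sets $y+H_j$. Hence
\[
S(f-u)(y)^2\le Ct^2\sum_Q\frac{|Q|^2}{\operatorname{dist}(y,Q)^2}.
\]
The integral of the right side over the complement of $\bigcup3Q$ is at most $Ct^2\sum|Q|<\infty$. So $Sf\le Su+S(f-u)$ is finite outside a set of measure at most $3/t$. Let $t\to\infty$.
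\end{proof}

\begin{lemma}\label{spacing}
Let $U_1<\dots<U_n$ be uniform order statistics. With probability at least $1-2n^2\exp(-L^2/4)$,
\[
\Big|\frac{n(U_i-U_{i'})}{i-i'}-1\Big|\le|i-i'|^{-1/4}\qquad\text{whenever }|i-i'|\ge L^4 .
\]
\end{lemma}

\begin{proof}
If $k=i-i'>0$, then $U_i-U_{i'}$ has the law of $U_k$. The event $U_k\le x$ says that a binomial variable with parameters $n$ and $x$ is at least $k$. For $0<\delta\le1$, Chernoff's bounds therefore show that $|nU_k/k-1|>\delta$ has probability at most $2\exp(-k\delta^2/4)$. Take $\delta=k^{-1/4}$ and sum over the pairs $(i,i')$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Andersson, A. and Mattsson, C. (1993). Dynamic interpolation search in $o(\log\log n)$ time. \emph{Proc. ICALP}, 15--27.
\item Antos, A. and Lugosi, G. (1998). Strong minimax lower bounds for learning. \emph{Machine Learning} 30, 31--56.
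\item Ayed, F., Battiston, M., Camerlenghi, F. and Favaro, S. (2018). On consistent estimation of the missing mass. arXiv preprint.
\item Chung, K.-M., Guo, S., Liu, Q. and Qian, L. (2020). Tight quantum time-space tradeoffs for function inversion. \emph{Proc. FOCS}.
\item Croquevielle, L. A., Sokolovskii, R. and Heinis, T. (2026). Lower bounds for the algorithmic complexity of learned indexes. arXiv:2601.06629.
\item Demaine, E. D., Jones, T. and P\u{a}tra\c{s}cu, M. (2004). Interpolation search for non-independent data. \emph{Proc. SODA}.
\item Dubins, L. E. and Freedman, D. A. (1967). Random distribution functions. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.} 2, 183--214.
\item Gonnet, G. H., Rogers, L. D. and George, J. A. (1980). An algorithmic and complexity analysis of interpolation search. \emph{Acta Informatica} 13, 39--52.
\item Graf, S., Novak, E. and Papageorgiou, A. (1989). Bisection is not optimal on the average. \emph{Numer. Math.} 55, 481--491.
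\item Impagliazzo, R. and Kabanets, V. (2010). Constructive proofs of concentration bounds. \emph{Proc. APPROX-RANDOM}.
\item Jones, R. L., Kaufman, R., Rosenblatt, J. M. and Wierdl, M. (1998). Oscillation in ergodic theory. \emph{Ergodic Theory Dynam. Systems} 18, 889--935.
\item Kaporis, A., Makris, C., Sioutas, S., Tsakalidis, A., Tsichlas, K. and Zaroliagis, C. (2006). Dynamic interpolation search revisited. \emph{Proc. ICALP}.
\item Kraft, C. H. (1964). A class of distribution function processes which have derivatives. \emph{J. Appl. Probab.} 1, 385--388.
\item Kraska, T., Beutel, A., Chi, E. H., Dean, J. and Polyzotis, N. (2018). The case for learned index structures. \emph{Proc. SIGMOD}.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.
\item Mehlhorn, K. and Tsakalidis, A. (1993). Dynamic interpolation search. \emph{J. ACM} 40, 621--634.
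\item Oliveira, I. F. D. and Takahashi, R. H. C. (2021). Minmax-optimal list searching with $O(\log_2\log_2n)$ average cost. arXiv:2105.11919.
\item Perl, Y., Itai, A. and Avni, H. (1978). Interpolation search: a $\log\log N$ search. \emph{Comm. ACM} 21, 550--553.
\item Peterson, W. W. (1957). Addressing for random-access storage. \emph{IBM J. Res. Develop.} 1, 130--146.
\item Santoro, N. and Sidney, J. B. (1985). Interpolation-binary search. \emph{Inform. Process. Lett.} 20, 179--181.
\item Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.
\item Willard, D. E. (1985). Searching unindexed and nonuniformly generated files in $\log\log N$ time. \emph{SIAM J. Comput.} 14, 1013--1029.
\item Yao, A. C. and Yao, F. F. (1976). The complexity of searching an ordered random table. \emph{Proc. FOCS}, 173--177.
\item Zeighami, S. and Shahabi, C. (2023). On distribution dependent sub-logarithmic query time of learned indexing. \emph{Proc. ICML}.
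\end{list}}

\end{document}
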